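\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Remark}{Remark}

\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbT{\mathbb T}
\newcommand\bbV{\mathbb V}
\newcommand\bbZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\tcM{\widetilde{\cM}}
\newcommand\hM{\widehat M}
\newcommand\pa{\partial}
\newcommand\db{\overline{\partial}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Id{\operatorname{Id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Hilb{\operatorname{Hilb}}
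\newcommand\SU{\operatorname{SU}}
\newcommand\SO{\operatorname{SO}}
\newcommand\gU{\operatorname{U}}

\begin{document}
\title{$L^2$-cohomology of hyperK\"ahler moduli spaces without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kottke and Rochon that the Vafa-Witten conjecture holds on the Hilbert scheme of $n$ points on $\bbC^2$. It rests on a spectral gap for a Witten Laplacian, derived directly from the hyperK\"ahler quotient construction. No compactification, asymptotic model or pseudodifferential operator is involved. By a separate elementary argument, we also reprove their theorem on the Sen conjecture in charge $3$, under the same hypothesis on the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sen} and \cite{VW}, S-duality led Sen, and then Vafa and Witten, to predict the spaces $\cH^q(M)$ of $L^2$-harmonic forms of certain complete hyperK\"ahler manifolds $M$. Since the work of Segal and Selby \cite{SS}, these predictions are usually phrased as the assertion that taking de Rham classes gives an isomorphism
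\begin{equation}
 \cH^q(M)\cong \Im\left[H^q_c(M)\to H^q(M)\right]\quad\text{for all } q.
\label{iso}\end{equation}
In the Sen conjecture, $M$ is the universal cover $\tcM^0_k$ of the reduced moduli space of $\SU(2)$-monopoles of charge $k$. In the Vafa-Witten conjecture, it is a quiver variety, such as the reduced Hilbert scheme $\Hilb^n_0(\bbC^2)$ with its Nakajima metric.

Building on Gromov \cite{Gromov} and Jost-Zuo \cite{JZ}, Hitchin \cite{Hitchin} settled both statements outside the middle degree, as well as the cases $k=2$ and $n=2$. Carron treated $n=3$ in \cite{Carron1}, and showed in \cite{Carron2} that the Nakajima metric is quasi-asymptotically locally Euclidean (QALE). The two main results of Kottke and Rochon in \cite{KR}, which we prove anew here, are the following.

\begin{Theorem}[Kottke-Rochon]
If the metric of $\tcM^0_3$ is a quasi-fibered boundary (QFB) metric for the compactification announced in \cite{FKS}, then \eqref{iso} holds for $M=\tcM^0_3$.
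\label{sen}\end{Theorem}

\begin{Theorem}[Kottke-Rochon]
For every $n\ge2$, \eqref{iso} holds for the Nakajima metric on $M=\Hilb^n_0(\bbC^2)$.
\label{vw}\end{Theorem}

\begin{Remark}
The third theorem in the introduction of \cite{KR} concerns a different class of metrics, the quasi-fibered cusp metrics. We neither use it nor reprove it.
\end{Remark}

The proofs in \cite{KR} start from a compactification by a manifold with corners, which for the Hilbert scheme comes from \cite{Carron2}. They compute weighted $L^2$-cohomology by induction on the depth, and then invoke a decay theorem for harmonic forms, obtained from a parametrix in the pseudodifferential calculus of \cite{KR1}. Dimakis and Rochon \cite{DR} extended Theorem~\ref{vw} to properly generic quiver varieties, again relying on \cite{KR1}. According to \cite{KR}, Melrose has announced another proof of Theorem~\ref{vw}, which we have not seen.

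Our proof of Theorem~\ref{vw} uses a single function, the one induced by $|z|^2/2$ on the quotient. Linear algebra shows that it is a radial function in the sense of Definition~\ref{radial}, so that the following result applies.

\begin{Theorem}
If a complete hyperK\"ahler manifold $M$ of real dimension $4m$ has a radial function, then \eqref{iso} holds, and both sides vanish for $q\neq 2m$.
\label{gen}\end{Theorem}

What has to be shown is that an exact $L^2$-harmonic form vanishes. For a radial function $f$, we deduce this from the fact that Witten's deformation \cite{Witten} of the Laplacian by $tf$ is at least $t/2$ in degree $2m-1$ for small $t>0$. That operator is a sum of three terms. The first is at least $4t$, by a quantitative form of the argument of Gromov, Jost-Zuo and Hitchin. The second is the constant $-2t$. The third comes from the trace-free Hessian of $f$ and is not pointwise small compared with $t$. Our main observation, Lemma~\ref{small}, is that it is nevertheless negligible on forms of low energy, because in the low energy limit it is both self-adjoint and nilpotent. This takes the place of the analysis of clusters at infinity. The commutators involved are those studied on compact manifolds by Verbitsky \cite{Verbitsky} and Looijenga-Lunts \cite{LL}, and the nilpotency is an instance of Jacobson's lemma \cite{Jacobson}.

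For Theorem~\ref{sen}, we keep from \cite{HHM,KR} the idea of using sheaves on a compactification, but apply it to dyadic annuli. This yields a uniform Poincar\'e inequality in degree $4$, which makes both weights and decay estimates unnecessary.

Radial functions are introduced in \S~\ref{s2}, and Theorem~\ref{gen} is proved in \S~\ref{s3}. Theorem~\ref{vw} follows in \S~\ref{s4}. Theorem~\ref{sen} is proved in \S~\ref{s5}, which depends on the earlier sections only through Lemma~\ref{crit}.

\numberwithin{equation}{section}

\section{HyperK\"ahler metrics with a radial function}\label{s2}

Forms are complex valued, $|\cdot|$ is the pointwise norm, $\|\cdot\|$ is the $L^2$-norm, and
$$Q(u)=\|du\|^2+\|d^*u\|^2.$$
A complete manifold has compactly supported cut-off functions tending to $1$ with gradients tending uniformly to $0$. As usual, these justify integrations by parts between $L^2$-forms and extend estimates beyond the space $\Omega^*_c(M)$ of smooth compactly supported forms. The Hodge Laplacian $\Delta$ is essentially self-adjoint \cite{Chernoff}. We begin with a standard reduction, compare \cite{SS}.

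\begin{lemma}
Let $M$ be a complete oriented Riemannian manifold of dimension $4m$ with $\dim H^{2m}(M)<\infty$. If $\cH^q(M)=0$ for $q\ne 2m$ and no non-zero element of $\cH^{2m}(M)$ is exact, then \eqref{iso} holds.
\label{crit}\end{lemma}
\begin{proof}
Let $h(\eta)$ be the harmonic projection of a closed form $\eta\in\Omega^q_c(M)$. By the Kodaira decomposition, $\eta-h(\eta)$ is an $L^2$-limit of exact forms. It therefore pairs to zero with $H^*_c(M)$, and is exact by Poincar\'e duality. This proves \eqref{iso} for $q\ne 2m$. In degree $2m$, the space $\cH^{2m}(M)$ injects into $H^{2m}(M)$, so it is finite dimensional, and it remains to see that the forms $h(\eta)$ span it. If $\alpha\in\cH^{2m}(M)$ is orthogonal to all of them, then $*\overline\alpha\in\cH^{2m}(M)$ pairs to zero with $H^{2m}_c(M)$. Thus $*\overline\alpha$ is exact, hence zero.
\end{proof}

Now let $(M,g,I_1,I_2,I_3)$ be a complete hyperK\"ahler manifold of real dimension $4m$, with $I_1I_2=I_3$ and $\omega_a=g(I_a\cdot,\cdot)$.

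\begin{definition}
A smooth proper function $f:M\to[0,\infty)$ with gradient $Y$ is \textbf{radial} if
\begin{equation}
 \nabla Y=\Id+I_1A_1+I_2A_2+I_3A_3
\label{hess}\end{equation}
for skew-adjoint endomorphisms $A_a$ of $TM$ commuting with $I_1,I_2,I_3$, and if $A_a$, $A_aY$ and $|Y|^2-2f$ are bounded on $M$.
\label{radial}\end{definition}

Fix a radial function and set $F_a=g(A_a\cdot,\cdot)$. These $2$-forms are of type $(1,1)$ for each of $I_1,I_2,I_3$. Since $\nabla Y$ is self-adjoint and $I_a\nabla Y+(\nabla Y)I_a=2I_a-2A_a$,
\begin{equation}
 d\iota_Y\omega_a=\cL_Y\omega_a=2\omega_a-2F_a.
\label{lie}\end{equation}
In particular, $F_a$ is closed. When $f$ is the moment map of a circle action rotating $\omega_2+i\omega_3$, the form $F_1$ is, up to a constant factor, the one found by Haydys \cite{Haydys}.

From now on, types and the operators $\pa,\db$ refer to $I_1$. We identify a form with the operator of exterior multiplication by it, and write $\Lambda_a$ for the adjoint of $\omega_a$. The parallel $(2,0)$-form
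$$L=\tfrac12(\omega_2+i\omega_3)$$
equals $\sum_{j=1}^m\vartheta_{2j-1}\wedge\vartheta_{2j}$ in a suitable orthonormal basis of $(1,0)$-forms, so $[L,L^*]=p-m$ on forms of type $(p,q)$. By the K\"ahler identities, $\Lambda_a$, $L$ and $L^*=\frac12(\Lambda_2-i\Lambda_3)$ commute with $\Delta$. Moreover, $L^*$ commutes with $\db$, being the contraction with a holomorphic bivector.

An endomorphism $B$ of $TM$ acts on forms by the derivation $D(B)=\sum_j e^j\wedge\iota_{Be_j}$, where $(e_j)$ is an orthonormal frame. For any vector field $Z$, we then have $\cL_Z=\nabla_Z+D(\nabla Z)$. The endomorphism $I_bA_a$ is self-adjoint, and it is trace-free because it anticommutes with $I_c$ for $c\neq b$. The relations $\iota_{e_j}e^l+e^l\iota_{e_j}=\delta_{jl}$ thus give
\begin{equation}
 [\Lambda_b,F_a]=D(I_bA_a)-\tfrac12\tr(I_bA_a)=D(I_bA_a),
\label{comm}\end{equation}
which is a bounded self-adjoint operator.

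\begin{lemma}
There is a bounded smooth $(0,1)$-form $\gamma$ such that $[[L^*,F_1],F_1]$ is multiplication by $\db\gamma$.
\label{double}\end{lemma}
\begin{proof}
Put $G_b=\omega_b(A_1^2\cdot,\cdot)$, so that $D(I_bA_1)F_1=2G_b$. By \eqref{comm}, the double commutator is multiplication by $G_2-iG_3$, which is the $(0,2)$-part of $2G_2$. For $Z=I_3Y$, \eqref{hess} gives $\nabla Z=I_3+I_2A_1-I_1A_2-A_3$. Since $F_1$ is closed and $D(I_3)F_1=0$,
$$
 d\iota_ZF_1=\cL_ZF_1=2G_2+\nabla_ZF_1-D(I_1A_2+A_3)F_1.
$$
The last two terms are of type $(1,1)$, because $\nabla_Z$ and $I_1A_2+A_3$ commute with $I_1$. We can therefore take $\gamma=(\iota_ZF_1)^{0,1}$, for which $|\gamma|\le|A_1Y|$.
\end{proof}

\section{Weighted $L^2$-estimates}\label{s3}

We keep the setting of the previous section and consider, for $t>0$, the operator
$$d_t=e^{-tf}\,d\,e^{tf}=d+t\,df\wedge,\qquad\text{with formal adjoint}\quad d_t^*=d^*+t\,\iota_Y.$$
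By Cartan's formula, $d_td_t^*+d_t^*d_t=\Delta+t^2|Y|^2+t(\cL_Y+\cL_Y^*)$. Since $\operatorname{div}Y=4m$, we have $\cL_Y+\cL_Y^*=2D(\nabla Y)-4m$. Hence, with $T_a=D(I_aA_a)$,
\begin{equation}
 \|d_tu\|^2+\|d_t^*u\|^2=Q(u)+t^2\big\||Y|u\big\|^2-2t\|u\|^2+2t\sum_a\langle T_au,u\rangle,\qquad u\in\Omega_c^{2m-1}(M).
\label{witten}\end{equation}
The next two lemmas control the right hand side.

\begin{lemma}
If $u\in\Omega^*_c(M)$ has degree different from $2m$, then $Q(u)+t^2\big\||Y|u\big\|^2\ge 4t\|u\|^2$ for all $t>0$.
\label{unc}\end{lemma}
\begin{proof}
The decompositions into types and into eigenspaces of $L^*L$ are compatible, pointwise orthogonal and preserved by $\Delta$. So we may assume that $u$ has type $(p,q)$ and that $L^*Lu=c^2u$ for a constant $c\ge0$. Conjugation and the Hodge star preserve both sides, so we may also assume that $p<m$. Then $c\ge1$, since $L^*L=LL^*+m-p$. The form $v=Lu/c$ satisfies $|v|=|u|$ and $Q(v)=Q(u)$.

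Let $\lambda=\frac14\iota_Y(\omega_2+i\omega_3)$. This is a $(1,0)$-form with $|\lambda|=|Y|/\sqrt8$, and the $(2,0)$-part of \eqref{lie} shows that $\pa\lambda=L$. Thus $Lu=\pa(\lambda\wedge u)+\lambda\wedge\pa u$. As $\Delta=2(\pa\pa^*+\pa^*\pa)$, both $\|\pa u\|^2$ and $\|\pa^*v\|^2$ are at most $Q(u)/2$. Therefore
$$
 \|u\|^2\le\langle Lu,v\rangle=\langle\lambda\wedge u,\pa^*v\rangle+\langle\lambda\wedge\pa u,v\rangle
 \le\tfrac12\big\||Y|u\big\|\,Q(u)^{1/2}\le\frac1{4t}\Big(Q(u)+t^2\big\||Y|u\big\|^2\Big).
$$
\end{proof}

\begin{lemma}
For every $\epsilon>0$, there is a constant $C$ such that
$$|\langle T_au,u\rangle|\le\epsilon\|u\|^2+CQ(u)\qquad\text{for all } u\in\Omega^*_c(M),\ a\in\{1,2,3\}.$$
\label{small}\end{lemma}
\begin{proof}
By cyclic symmetry we can take $a=1$. We pass to the low energy limit by Berberian's construction \cite{Berberian}. Fix a free ultrafilter on $\mathbb N$ and give the space of bounded sequences of $L^2$-forms the inner product $\lim_j\langle u_j,v_j\rangle$, the limit being taken along the ultrafilter. Dividing by null vectors and completing yields a Hilbert space $\mathbf H$. Bounded operators on $L^2$ act termwise on $\mathbf H$, preserving products, adjoints and norms. On $\mathbf H$, the spectral projections $P_\delta=1_{[0,\delta]}(\Delta)$ decrease as $\delta\searrow0$, so they converge strongly to an orthogonal projection $P$.

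It suffices to show that $PT_1P=0$. Indeed, if the lemma fails, there are unit vectors $u_j$ with $|\langle T_1u_j,u_j\rangle|>\epsilon+jQ(u_j)$. As $T_1$ is bounded, $Q(u_j)\to0$, so $\|(1-P_\delta)u_j\|^2\le Q(u_j)/\delta\to0$ for each $\delta>0$. Then $u=(u_j)\in\mathbf H$ satisfies $Pu=u$ and $\langle T_1u,u\rangle\neq0$.

Let $\mathcal B$ be the algebra of bounded operators on $L^2$ preserving the domain of $\db$. Since $\db P_\delta$ and $\db^*P_\delta$ have norm at most $\sqrt\delta$, a bounded operator of the form $B=\db h+h\db$ with $h\in\mathcal B$ satisfies $\|P_\delta BP_\delta\|\le2\sqrt\delta\,\|h\|$. Hence
\begin{equation}
 B=\db h+h\db,\quad h\in\mathcal B\quad\Longrightarrow\quad PBP=0.
\label{null}\end{equation}
Now $1-P_\delta=\db h_\delta+h_\delta\db$ with $h_\delta=2\db^*\Delta^{-1}(1-P_\delta)\in\mathcal B$. If $B,B'\in\mathcal B$ commute with $\db$, then \eqref{null} with $h=Bh_\delta B'$ gives $PB(1-P_\delta)B'P=0$. Letting $\delta\searrow0$, we get
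\begin{equation}
 PBB'P=(PBP)(PB'P).
\label{mult}\end{equation}

Set $\phi=PF_1P$ and $\ell=P\Lambda_2P$. The operators $F_1$ and $L^*$ lie in $\mathcal B$ and commute with $\db$. By \eqref{mult}, Lemma~\ref{double} and \eqref{null} with $h=\gamma\wedge$,
$$[[PL^*P,\phi],\phi]=P[[L^*,F_1],F_1]P=0.$$
Adding the complex conjugate of this identity gives $[[\ell,\phi],\phi]=0$. The Leibniz rule for the derivation $\mathfrak d=[\,\cdot\,,\phi]$ then gives
$$\mathfrak d^N(\ell^N)=N!\,[\ell,\phi]^N\qquad\text{for all } N.$$
But $\Lambda_2$ is nilpotent and commutes with $P$, so $\ell$ is nilpotent, and hence so is $[\ell,\phi]=P[\Lambda_2,F_1]P$. This operator is self-adjoint by \eqref{comm}, so it vanishes.

Finally, the isometry $\exp(\frac\pi4I_3)$ of $TM$ acts on forms as a scalar on each type for $I_3$, so it commutes with $\Delta$ and with $P$. It fixes $F_1$ and pulls $\omega_2$ back to $\omega_1$. Conjugating by it, we obtain $PT_1P=P[\Lambda_1,F_1]P=0$.
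\end{proof}

Together, these estimates give the spectral gap.

\begin{proposition}
For all sufficiently small $t>0$ and every $(2m-1)$-form $u$ with $u$, $d_tu$ and $d_t^*u$ in $L^2$,
$$\|d_tu\|^2+\|d_t^*u\|^2\ge\frac t2\|u\|^2.$$
\label{gap}\end{proposition}
\begin{proof}
By completeness, we can assume that $u\in\Omega_c^{2m-1}(M)$. By Lemma~\ref{small} with $\epsilon=\frac1{12}$, the last term of \eqref{witten} is at least $-\frac t2\|u\|^2-\frac14Q(u)$ once $t$ is small. By Lemma~\ref{unc}, the right hand side of \eqref{witten} is then at least $(\frac34\cdot4t-2t-\frac t2)\|u\|^2$.
\end{proof}

To use it, we need a primitive of moderate growth.

\begin{lemma}
The cohomology of $M$ is finite dimensional, and every smooth exact $L^2$-form $\alpha$ has a primitive $\beta$ with $e^{-tf}\beta\in L^2$ for all $t>0$.
\label{prim}\end{lemma}
\begin{proof}
Choose $c>0$ with $\big||Y|^2-2f\big|\le c$, so that $f\le|Y|^2\le 3f$ on $\{f\ge c\}$. The proper function $f$ has no critical point there, which gives the first assertion.

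Write $\alpha=d\beta_0$. Subtracting $d(\chi\beta_0)$ for a compactly supported function $\chi$, we can assume that $\alpha$ vanishes on $\{f\le c\}$. The flow $\varphi_s$ of $-Y$ is complete. As $\nabla Y$ is bounded, $\varphi_s$ distorts lengths at most exponentially, so $\|\varphi_s^*\alpha\|\le e^{Cs}\|\alpha\|$ for $s\ge0$. Along the flow, $\frac{d}{ds}f\le-f$ as long as $f\ge c$, so $\varphi_s^*\alpha$ is supported in $\{f\ge ce^s\}$. The integral
$$\beta=\int_0^\infty\iota_Y\varphi_s^*\alpha\,ds$$
is thus locally over a finite interval, and $d\beta=-\int_0^\infty\frac d{ds}\varphi_s^*\alpha\,ds=\alpha$. Moreover,
$$\|e^{-tf}\beta\|\le\|\alpha\|\int_0^\infty e^{Cs}\sup_{x\ge ce^s}\big(\sqrt{3x}\,e^{-tx}\big)\,ds<\infty.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $\alpha\in\cH^q(M)$, and assume that $\alpha$ is exact if $q=2m$. By Lemmas~\ref{crit} and~\ref{prim}, we only have to show that $\alpha=0$. We claim that, for small $t>0$, the form $\alpha_t=e^{-tf}\alpha$ satisfies
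\begin{equation}
 \|\alpha_t\|^2\le 8t\big\||Y|\alpha_t\big\|^2=8\int_M t|Y|^2e^{-2tf}|\alpha|^2.
\label{final}\end{equation}
If $q\ne2m$, this follows from Lemma~\ref{unc}, since $Q(\alpha_t)=t^2\big\||Y|\alpha_t\big\|^2$.

If $q=2m$, the equation $d_tu=\alpha_t$ has an $L^2$-solution by Lemma~\ref{prim}. The solution of least norm is orthogonal to $d_t\Omega^*_c(M)$, so $d_t^*u=0$, and Proposition~\ref{gap} gives $\|u\|^2\le\frac2t\|\alpha_t\|^2$. Since $d^*\alpha=0$, we have $d_t^*\alpha_t=2t\,\iota_Y\alpha_t$. Hence
$$\|\alpha_t\|^2=\langle u,d_t^*\alpha_t\rangle\le\sqrt{8t}\,\|\alpha_t\|\,\big\||Y|\alpha_t\big\|,$$
which is \eqref{final}.

As $t\searrow0$, the functions $t|Y|^2e^{-2tf}$ stay uniformly bounded and tend to $0$ pointwise. By dominated convergence, \eqref{final} gives $\|\alpha\|=0$.
\end{proof}

\section{$L^2$-cohomology of the Hilbert scheme}\label{s4}

We first recall the quotient construction of \cite{HKLR}. Let a compact group $G$ with Lie algebra $\mathfrak g$ act linearly on a flat hyperK\"ahler vector space $\bbV$, preserving the real inner product and $I_1,I_2,I_3$. For $G$-invariant elements $\zeta_a\in\mathfrak g^*$, consider the level set
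$$\mathcal Z=\{z\in\bbV\;|\;\langle I_a\xi z,z\rangle=2\zeta_a(\xi)\ \text{ for all }\xi\in\mathfrak g,\ a\in\{1,2,3\}\}.$$
If $G$ acts freely on $\mathcal Z$, then $M=\mathcal Z/G$ is a complete hyperK\"ahler manifold and $\mathcal Z\to M$ is a Riemannian submersion. At $z\in\mathcal Z$, there is an orthogonal decomposition
\begin{equation}
 \bbV=\mathsf h_z\oplus\mathfrak gz\oplus I_1\mathfrak gz\oplus I_2\mathfrak gz\oplus I_3\mathfrak gz,
\label{dec}\end{equation}
where the horizontal space $\mathsf h_z\cong T_{[z]}M$ is a quaternionic subspace.

\begin{proposition}
Suppose that there is $c>0$ such that
\begin{equation}
 |\xi z|\ge c|\xi|\qquad\text{for all }\xi\in\mathfrak g,\ z\in\mathcal Z.
\label{free}\end{equation}
Then $f=|z|^2/2$ is a radial function on $M$.
\label{quot}\end{proposition}
\begin{proof}
The function $f$ is proper because $\mathcal Z$ is closed. Let $\pi$ be the orthogonal projection onto $\mathsf h_z$. Since $z\perp\mathfrak gz$, the gradient of $f$ lifts to
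$$Y=\pi z=z+\sum_aI_a\xi_az$$
for unique smooth equivariant maps $\xi_a:\mathcal Z\to\mathfrak g$. Pairing with $I_a\xi_az$ gives $|\xi_az|^2=-2\zeta_a(\xi_a)\le C|\xi_a|$. With \eqref{free}, this shows that $\xi_a$ and $\xi_az$ are bounded. In particular, $2f-|Y|^2=\sum_a|\xi_az|^2$ is bounded.

For $v\in\mathsf h_z$, the covariant derivative $\nabla_vY$ is the image under $\pi$ of the Euclidean derivative. By \eqref{dec}, $\pi$ kills the terms in which $\xi_a$ is differentiated, so
$$\nabla_vY=v+\sum_aI_aA_av,\qquad A_av=\pi(\xi_av).$$
The $A_a$ are skew-adjoint, bounded and commute with $I_1,I_2,I_3$. Finally, $A_aY=\pi\big(\xi_az+\sum_bI_b\xi_a(\xi_bz)\big)$ is bounded.
\end{proof}

The Nakajima metric on $\Hilb^n_0(\bbC^2)$ is by definition \cite{Nakajima,Carron2} the quotient metric for
$$\bbV=\mathfrak{sl}_n(\bbC)\oplus\mathfrak{sl}_n(\bbC)\oplus\bbC^n\oplus(\bbC^n)^*,\quad G=\gU(n),\quad\zeta_1(\xi)=\kappa\tr(-i\xi),\quad\zeta_2=\zeta_3=0,$$
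where $I_1$ is multiplication by $i$ and $\kappa\ne0$ is real. The action on $\mathcal Z$ is free.

\begin{proof}[Proof of Theorem~\ref{vw}]
By Theorem~\ref{gen} and Proposition~\ref{quot}, it is enough to check \eqref{free}, say for the operator norm. Conjugating, we can assume that $\xi=i\diag(a_1,\dots,a_n)\neq0$. There is an open interval of length $|\xi|/n$ which contains none of $0,a_1,\dots,a_n$ and separates $0$ from at least one $a_j$. Let $b_j=1$ if it separates $a_j$ from $0$ and $b_j=0$ otherwise, and put $\eta=i\diag(b_1,\dots,b_n)$.

The element $\xi$ multiplies each entry of $z$ by a factor $i(a_j-a_l)$ or $\pm ia_j$. The corresponding factor for $\eta$ lies in $\{0,\pm i\}$, and when it is not zero, the factor for $\xi$ has modulus at least $|\xi|/n$. Hence, for $z\in\mathcal Z$,
$$\frac{n^2|\xi z|^2}{|\xi|^2}\ge|\eta z|^2\ge|\langle I_1\eta z,z\rangle|=2|\kappa|\sum_jb_j\ge2|\kappa|.$$
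\end{proof}

\begin{remark}
The same argument proves \eqref{iso} for a quiver variety with $G=\prod_j\gU(v_j)$ and parameters $\zeta^{(j)}\in\bbR^3$, provided $\sum_j\theta_j\zeta^{(j)}\ne0$ for every non-zero integer vector with $0\le\theta_j\le v_j$. Indeed, $\eta$ is $i$ times a projection whose ranks form such a vector, and $|\eta z|^2\ge|\langle I_a\eta z,z\rangle|$ for each $a$. In \cite{DR}, this conclusion is obtained under a differently formulated genericity condition.
\end{remark}

\section{$L^2$-cohomology of monopoles of charge $3$}\label{s5}

Let now $M=\tcM^0_3$, which has dimension $8$. Its geometry at infinity involves the Atiyah-Hitchin manifold $\cM^0_2$, about which we need the following facts from \cite{AH}. The group $\SO(3)$ acts isometrically on $\cM^0_2$, with one exceptional orbit $\bbR\bbP^2$ onto which $\cM^0_2$ retracts. If $\rho$ is the distance to this orbit, then $\{\rho>0\}=(0,\infty)\times\SO(3)/\Gamma$, where $\Gamma$ is the diagonal subgroup. In a left-invariant coframe, the metric is
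\begin{equation}
 d\rho^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2,\qquad a\asymp\rho,\quad b\asymp1+\rho,\quad|c|\asymp1,
\label{ah}\end{equation}
and $\Gamma$ changes the signs of any two of the $\sigma_j$.

Let us spell out the hypothesis of Theorem~\ref{sen}, following the description of the compactification of \cite{FKS} in \cite[\S~6]{KR}. The manifold $M$ is the interior of a compact manifold with fibered corners, so its cohomology is finite dimensional. Collapsing the boundary fibers gives a compact space
$$\hM=M\sqcup\Sigma,\qquad\Sigma=\bbS^5/\mathbf S_3.$$
The symmetric group $\mathbf S_3$ acts freely outside three disjoint $2$-spheres, whose points have stabilizer $\bbZ_2$. Over a regular point of $\Sigma$, the fiber is $Z=\bbT^2$, on which we set $\rho=0$. Over a singular point, the interior of the fiber is
$$Z=N=(\bbS^1\times\tcM^0_2)/\bbZ_2,$$
a flat principal circle bundle over $\cM^0_2$ with a locally product metric. We write $d\theta$ for its connection form. The link of the singular set of $\Sigma$ is $\bbR\bbP^2$. The torus bundle over this link is the fibration at infinity $\pa N\to\bbR\bbP^2$, whose fibers contain the circle orbits.

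Let $r$ be the reciprocal of the total boundary defining function. Of the QFB condition \cite{CDR}, we only use its local form up to quasi-isometry, see \cite[\S~2]{KR}. Near a point of $\Sigma$ with fiber $Z$, the metric is quasi-isometric to
\begin{equation}
 dr^2+r^2|dy|^2+g_Z\quad\text{on}\quad\{(r,y,z)\;|\;r>1/\delta,\ |y|<\delta,\ \rho(z)<\delta r\},
\label{model}\end{equation}
where $y\in\bbR^5$ if $Z=\bbT^2$ and $y\in\bbR^2$ if $Z=N$. As $\delta\searrow0$, these sets are the traces on $M$ of a basis of neighborhoods of the point.

Fix $\delta$, and for $R\ge1/\delta$, equip
$$X_R=(R,2R)\times\{|y|<\delta\}\times\{z\in Z\;|\;\rho(z)<\delta R\}$$
with the metric \eqref{model}. Let $E$ be the space of constant forms if $Z=\bbT^2$, and the span of $1$ and $d\theta$ if $Z=N$. In both cases $E\cong H^*(Z)\cong H^*(X_R)$. The volume of $X_R$ is comparable to $R^6$, so $\|e\|\asymp R^3|e|$ for $e\in E$.

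\begin{lemma}
Every closed $L^2$-form $u$ on $X_R$ can be written $u=e+d\beta$ with $e\in E$ and $\|e\|+R^{-1}\|\beta\|\le C\|u\|$, where $C$ does not depend on $R$.
\label{local}\end{lemma}
\begin{proof}
Uniformly in $R$, the space $X_R$ is quasi-isometric to the Riemannian product of $\{\rho<\delta R\}\subset Z$ with a convex Euclidean domain $B$ of diameter $O(R)$. The Poincar\'e homotopy operator of $B$, averaged over its center as in \cite{IL}, has norm $O(R)$ on $L^2(X_R)$. Indeed, for each $s\in[0,1]$, the map $(x,x')\mapsto sx+(1-s)x'$ sends the normalized measure of $B\times B$ to at most $2^{\dim B}$ times that of $B$. This homotopy replaces $u$ by the mean of its restrictions to the slices $\{x\}\times\{\rho<\delta R\}$, so we can assume that $u$ is pulled back from the second factor.

Next, we average over $G=\bbT^2$ or $G=\SU(2)\times\bbS^1$, in the spirit of \cite[Theorem~3]{Hitchin}. Every element of $G$ is of the form $\exp\xi$ with $\xi$ in a fixed bounded set, and
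$$(\exp\xi)^*u-u=d\int_0^1(\exp s\xi)^*\iota_\xi u\,ds.$$
The Killing fields have length $O(R)$ by \eqref{ah}, so we can assume that $u$ is $G$-invariant. If $Z=\bbT^2$, this means that $u\in E$.

If $Z=N$, then $u=u_0+d\theta\wedge u_1$ for closed $\SO(3)$-invariant forms $u_0,u_1$ on $\{\rho<\delta R\}\subset\cM^0_2$. The invariant forms on $\SO(3)/\Gamma$ are spanned by $1$ and $\sigma=\sigma_1\wedge\sigma_2\wedge\sigma_3$. Thus $u_0$ and $u_1$ are linear combinations of
$$1,\qquad\psi(\rho)\,d\rho,\qquad\sigma,\qquad\psi(\rho)\,d\rho\wedge\sigma.$$
The volume density is comparable to the increasing function $w=\rho(1+\rho)$, and $|\sigma|\asymp1/w$. So $\sigma$ is not in $L^2$ near $\rho=0$ and does not occur. For the second and fourth forms, we take the primitives $-\int_\rho^{\delta R}\psi$ and $(\int_0^\rho\psi)\,\sigma$. They satisfy the required bound, since by the Cauchy-Schwarz inequality
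$$
 w(\rho)\Big|\int_\rho^{\delta R}\psi\Big|^2\le\delta R\int_0^{\delta R}|\psi|^2w,\qquad
 \frac1{w(\rho)}\Big|\int_0^\rho\psi\Big|^2\le\delta R\int_0^{\delta R}\frac{|\psi|^2}w.
$$
They remain primitives across $\{\rho=0\}$. Indeed, this set has codimension $2$, so it can be cut off by functions whose gradients are bounded in $L^2$ and have shrinking supports.
\end{proof}

To globalize this, set $R_j=2^j$ and $U_j=\{R_j<r<2R_j\}\subset M$.

\begin{proposition}
If $\alpha$ is a closed $L^2$-form of degree $4$ on $M$, then for large $j$ there are forms $\beta_j$ on $U_j$ such that $\alpha|_{U_j}=R_j\,d\beta_j$ and $\|\beta_j\|\to0$.
\label{annuli}\end{proposition}
\begin{proof}
For $O\subset\hM$ open, consider the sequences $(u_j)$ of forms on $O\cap U_j$ with $\|u_j\|+R_j\|du_j\|\to0$, two sequences being identified if they agree for large $j$. With the differential $(u_j)\mapsto(R_j\,du_j)$, these define a complex of presheaves. Its sheafification $\cC^*$ is supported on $\Sigma$, and by compactness has the same sections over $\hM$. Cut-offs in the variables $y$ and $\rho/r$ of \eqref{model} give partitions of unity near $\Sigma$ with gradients $O(1/r)$, so the sheaves $\cC^q$ are fine. Hence there is a spectral sequence
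$$E_2^{p,q}=H^p(\Sigma;\mathcal K^q)\ \Longrightarrow\ H^{p+q}(\cC^*(\hM)),$$
where $\mathcal K^q$ is the $q$-th cohomology sheaf of $\cC^*$. As $(\alpha|_{U_j})$ is a cocycle, it suffices to show that $E_2^{p,q}=0$ for $p+q=4$.

Let $\cF^q$ be the sheaf on $\Sigma$ associated to $O\mapsto H^q(O\cap M)$, whose stalks are the spaces $H^q(Z)$. Let $W$ be the space of complex sequences tending to $0$, modulo those that vanish for large $j$. Both $\mathcal K^q$ and $W\otimes\cF^q$ map to the sheaf associated to
$$O\mapsto\prod_jH^q(O\cap U_j)\Big/\bigoplus_jH^q(O\cap U_j),$$
the first by $(u_j)\mapsto([u_j])$ and the second by $(w_j)\otimes e\mapsto(w_jR_j^{-3}e)$. The stalks can be computed on the sets $X_{R_j}$ with $\delta\searrow0$. By Lemma~\ref{local} and the estimate $\|e\|\asymp R^3|e|$, the two maps are injective on stalks and have the same image. Thus $\mathcal K^q\cong W\otimes\cF^q$.

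The complement of the three $2$-spheres in $\bbS^5$ is simply connected. Over the regular part of $\Sigma$, the local system $\cF^q$ is therefore given by a representation of $\mathbf S_3$ on $H^q(\bbT^2)$. At a singular point, the stabilizer acts by the monodromy of $\pa N\to\bbR\bbP^2$. This involution fixes $d\theta$, and it reverses the orientation of $\bbT^2$ because $\pa N$ is orientable and $\bbR\bbP^2$ is not. Its invariants are thus spanned by $1$ and $d\theta$, so the stalk $H^*(N)$ restricts isomorphically onto them. It follows that $\cF^q$ is the invariant part of the direct image of the constant sheaf $H^q(\bbT^2)$ under $\bbS^5\to\Sigma$. Consequently,
$$E_2^{p,q}=W\otimes\big(H^p(\bbS^5)\otimes H^q(\bbT^2)\big)^{\mathbf S_3}.$$
This vanishes unless $p\in\{0,5\}$ and $q\le2$, and in particular when $p+q=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sen}]
Hitchin \cite[\S~4.2]{Hitchin} proved that $\cH^q(\tcM^0_k)=0$ for $q\ne2k-2$. By Lemma~\ref{crit}, it remains to show that an exact form $\alpha\in\cH^4(M)$ vanishes. Let $\beta_j$ be the forms given by Proposition~\ref{annuli} for $*\overline\alpha$. Put $\chi_j=\chi(r/R_j)$, where $\chi$ is smooth, equal to $1$ near $(-\infty,1]$ and equal to $0$ near $[2,\infty)$. The forms
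$$\eta_j=\chi_j\,{*\overline\alpha}+R_j\,d\chi_j\wedge\beta_j$$
are closed and compactly supported, so $\int_M\alpha\wedge\eta_j=0$. Since $R_j|d\chi_j|$ is uniformly bounded, $\eta_j\to*\overline\alpha$ in $L^2$. Hence $\|\alpha\|^2=0$.
\end{proof}

\end{document}
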